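\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
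\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The classification of flexible cross-polytopes]{A short proof and a correction of the classification of flexible cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Gaifullin's classification of flexible cross-polytopes in~$\E^n$, $\bS^n$, and~$\Lambda^n$, including the non-emptiness of the families and the numbers of their parameters. The rational and elliptic flexions come from one real differential equation, and their existence in all three geometries comes from one degeneration to a tree. The original statement needs a correction. The exotic families, which were claimed to be only spherical, also occur in~$\E^n$ and~$\Lambda^n$ for every $n\ge4$, and they have $n-3$ more parameters than was stated. We give an explicit example in~$\E^4$.
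\end{abstract}

\maketitle

\section{Introduction}

A polyhedron is \textit{flexible\/} if it can change its shape continuously while each of its faces moves as a rigid body. By Cauchy's theorem~\cite{Cau13}, this is impossible for convex polyhedra. The first examples were the self-intersecting octahedra of Bricard~\cite{Bri97}, who found three types in~$\E^3$ and showed that there are no others. Embedded examples are due to Connelly~\cite{Con77}. Stachel carried Bricard's octahedra over to the Lobachevsky space~\cite{Sta06} and, extending examples of Walz, obtained flexible cross-polytopes in~$\E^4$~\cite{Sta00}.

Gaifullin~\cite[Theorem~8.1]{Gai14} classified the flexible cross-polytopes in the Euclidean spaces~$\E^n$, the spheres~$\bS^n$, and the Lobachevsky spaces~$\Lambda^n$ for all $n\ge3$. His list consists of the \textit{simplest}, the \textit{rational}, the \textit{elliptic}, and the \textit{exotic\/} families. His proof reduces the problem to certain algebraic curves, classifies these over~$\C$, finds their real forms, and then shows by a long analysis of a determinant that the families are non-empty. Since then, Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS} have given another proof for~$\E^3$, Stachel~\cite{Sta26} has treated the simplest Euclidean family synthetically, and Gaifullin~\cite{Gai25} has described the exotic octahedra in~$\bS^3$ geometrically. We know of no other proof of the general theorem.

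The aim of this paper is to give a simpler one. The theorem cannot be proved exactly as it is stated in the arXiv version of~\cite{Gai14}, to which all our references point, because two of its clauses are false for $n\ge4$. An exotic family depends on a decomposition of $\{1,\ldots,n\}$ into three blocks of sizes $n_1,n_2,n_3$, and the corrections are as follows.
\begin{enumerate}
\item Exotic families are stated to be empty in~$\E^n$ and~$\Lambda^n$. This holds if and only if $n_3=1$. Thus the original list is incomplete in these spaces for $n\ge4$. Subsection~\ref{ss_example} contains a counterexample that can be checked by hand.
\item An exotic family has $n+1+\sum\binom{n_j}2$ parameters, not $4+\sum\binom{n_j}2$.
\end{enumerate}
Theorem~\ref{th_main} contains these two corrected clauses and all the other assertions of the original theorem. No result of~\cite{Gai14} is used without proof.

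There are two main simplifications. First, we work over~$\R$ and with the fields generated by the \textit{squares\/} of Bricard's variables. Apart from one exceptional configuration, which gives the exotic curves, any two non-proportional variables then generate the same field. It follows that the variables satisfy equations $\dot x^2=Ux^4+Vx^2+W$ with a common time and common values of~$V$ and~$UW$. The rational and elliptic families are the real solutions. This replaces Sections~6 and~7 of~\cite{Gai14}. Second, we let the parameters degenerate so that the Gram matrix of a facet becomes supported on a tree. All the conditions for existence then follow at once from the Perron--Frobenius theorem. This replaces the determinant analysis in Section~9 of~\cite{Gai14}.

Much of the framework is borrowed. The biquadratic relations and the idea of comparing their discriminants are Bricard's. The differential equation attached to such a relation goes back to Euler, and Izmestiev~\cite{Izm15,Izm17} brought its elliptic parametrization into this subject. From~\cite{Gai14} we take the reduction to curves (Sections~\ref{s_but}--\ref{s_rec} are a condensed version of it), the list of curves, the use of subfields, the identity~\eqref{eq_product}, and the ideas of choosing parameters of widely different sizes and of deforming rational families to elliptic ones.

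Sections~\ref{s_but}--\ref{s_rec} reduce the problem to curves, which are classified in Section~\ref{s_curves}. The Classification Theorem is stated and proved in Section~\ref{s_class}, up to two existence lemmas that are proved in Section~\ref{s_exist}. Section~\ref{s_concl} contains two final remarks.

\section{Cross-polytopes and their butterflies}\label{s_but}

Throughout, $n\ge3$ and $\X^n$ is $\E^n=\R^n$, the unit sphere $\bS^n\subset\R^{n+1}$, or the hyperboloid model $\Lambda^n\subset\R^{n,1}$. We write $|\bx|^2=(\bx,\bx)$ for the ambient quadratic form. In each case the distance between~$\bx$ and~$\bx'$ is a strictly increasing function of $|\bx-\bx'|^2$. The word \textit{span\/} means affine span for~$\E^n$ and linear span otherwise.

\begin{defin}
A \textit{cross-polytope\/} is given by $n$ pairs of points $\{\ba_p,\bb_p\}$ of~$\X^n$ such that each choice of one point from every pair gives a non-degenerate $(n-1)$-simplex, called a \textit{facet}. The segments $\ba_p\bb_p$ are its \textit{diagonals}, and all other segments between vertices are its \textit{edges}. A \textit{flex\/} is a continuous deformation that preserves the edge lengths and in which nearby positions are not congruent. A flex is \textit{essential\/} if only finitely many of its positions have a dihedral angle equal to~$0$ or~$\pi$.
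\end{defin}

Keep the facet $\Delta=[\ba_1\ldots\ba_n]$ fixed. Let $\Pi$ be its hyperplane, $\bm$ a unit normal to~$\Pi$, and $F_p$ the face of~$\Delta$ opposite to~$\ba_p$. The facet with base~$F_p$ and apex~$\bb_p$ is the $p$th \textit{wing}. The simplex~$\Delta$ with its $n$ wings, free to turn about the faces~$F_p$, is a \textit{butterfly}. Let $\bn_p$ be a unit vector orthogonal to~$\bm$ and to the span of~$F_p$, and let $\bo_p$ be the orthogonal projection of~$\bb_p$ to this span. Then
\begin{equation}\label{eq_wing}
\bb_p=\bo_p+b_p(\cos\varphi_p\,\bn_p+\sin\varphi_p\,\bm)
\end{equation}
with a constant $b_p\ne0$. We put $t_p=\tan(\varphi_p/2)\in\RP^1$. The signs of~$\bm$, $\bn_p$, and~$b_p$ are arbitrary, and we call a choice of them a \textit{marking}. Reversing~$\bn_p$ replaces~$t_p$ by~$1/t_p$.

Let $\bb_p^0=\bo_p+b_p\bn_p\in\Pi$, and let $\xi_p(\bx)=(\bx-\ba_q,\bn_p)$, where $q\ne p$ is arbitrary. Define matrices $G=(g_{pq})$ and $H=(h_{pq})$ by
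$$
g_{pq}=(\bn_p,\bn_q),\qquad h_{pq}=\xi_q(\bb_p^0)/b_p .
$$
Both have units on the diagonal. The $p$th row of~$H$ is denoted by~$\bh_p$. Any $n-1$ of the vectors~$\bn_p$ form a basis of the tangent space to~$\Pi$ at a vertex of~$\Delta$. Hence all proper principal minors of~$G$ are positive. In particular, $|g_{pq}|<1$ for $p\ne q$.

\section{Biquadratic relations for the wings}\label{s_rel}

A butterfly fixes all edge lengths except those of the edges $\bb_p\bb_q$. By~\eqref{eq_wing}, we have $|\bb_p-\bb_q|^2=|\bo_p-\bo_q|^2+b_p^2+b_q^2-2b_pb_q\chi_{pq}$, where
$$
\chi_{pq}=g_{pq}\cos\varphi_p\cos\varphi_q+\sin\varphi_p\sin\varphi_q+(h_{qp}-g_{pq})\cos\varphi_p+(h_{pq}-g_{pq})\cos\varphi_q .
$$
So prescribing the length of $\bb_p\bb_q$ means prescribing~$\chi_{pq}$. After multiplication by $-\frac12(1+t_p^2)(1+t_q^2)$, this condition becomes
\begin{equation}\label{eq_rel}
A_{pq}t_p^2t_q^2+B_{pq}t_p^2-2t_pt_q+B_{qp}t_q^2+E_{pq}=0.
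\end{equation}
Its four coefficients are in linear bijection with $g_{pq}$, $h_{pq}$, $h_{qp}$, $\chi_{pq}$, namely,
\begin{equation}\label{eq_gh}
2g_{pq}=B_{pq}+B_{qp}-A_{pq}-E_{pq},\qquad h_{pq}=B_{qp}-E_{pq},\qquad h_{qp}=B_{pq}-E_{pq},
\end{equation}
and $2\chi_{pq}$ is the sum of the four coefficients.

For a set of edge lengths~$\ell$, equations~\eqref{eq_rel} define the configuration space $\Xi(\ell)\subset(\RP^1)^n$. A value $t_p\ne0,\infty$ leaves at most two values for each~$t_q$. Hence an essential flex runs along irreducible curves in~$\Xi(\ell)$ on which no~$t_p$ is constant. Here an \textit{irreducible curve\/} is a one-dimensional real algebraic set that is the Zariski closure of an analytic arc. We regard its coordinates as analytic functions on such an arc. As in~\cite{Gai14}, the objects to be classified are the \textit{irreducible essential flexes}, that is, the pairs $(\ell,\Sigma)$ with $\Sigma\subset\Xi(\ell)$ such a curve.

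\begin{lem}\label{lem_ess}
Suppose that a butterfly moves along an irreducible curve on which all the distances $\bb_p\bb_q$ are constant and no~$t_p$ is constant. Then all facets are non-degenerate, and only finitely many positions have a dihedral angle~$0$ or~$\pi$.
\end{lem}

\begin{proof}
The quantity $d_p=|\ba_p-\bb_p|^2=\mathrm{const}-2b_p\xi_p(\ba_p)\cos\varphi_p$ is a non-constant linear fractional function of~$t_p^2$. Consider adjacent facets $\sigma\cup\{\ba_p\}$ and $\sigma\cup\{\bb_p\}$, and assume that the first is non-degenerate. If the second were degenerate, $\bb_p$ would lie in the span of~$\sigma$ with coefficients determined by the edge lengths, and $d_p$ would be constant. So non-degeneracy spreads from~$\Delta$ to all facets. If the dihedral angle along~$\sigma$ is~$0$ or~$\pi$, then $d_p$ takes one of two fixed values, which happens at finitely many points of the curve.
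\end{proof}

Now let $x$ and~$y$ be non-constant real analytic functions that satisfy
\begin{equation}\label{eq_xy}
ax^2y^2+bx^2-2xy+dy^2+e=0 .
\end{equation}
We call them \textit{proportional\/} if $y/x$ or~$xy$ is constant. Substitution shows that
\begin{equation}\label{eq_prop}
y/x\text{ is constant}\iff a=e=0,\qquad\quad xy\text{ is constant}\iff b=d=0 .
\end{equation}

\begin{lem}\label{lem_ineq}
If $x$ and~$y$ are not proportional and $|b+d-a-e|<2$, then
\begin{equation}\label{eq_ineq}
abde<0\qquad\text{or}\qquad 1-ae-bd>2\sqrt{abde}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $abde\ge0$. The claim is clear if $ae\le0$ and $bd\le0$. Otherwise $ae\ge0$ and $bd\ge0$, and we must show that $\sqrt{ae}+\sqrt{bd}<1$. By~\eqref{eq_prop}, the numbers $a+e$ and $b+d$ are non-zero. If their signs are opposite, then $2>|a+e|+|b+d|\ge2\sqrt{ae}+2\sqrt{bd}$. If their signs agree, then \eqref{eq_xy} gives
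$$
2=\Bigl|axy+\frac e{xy}\Bigr|+\Bigl|\frac{bx}y+\frac{dy}x\Bigr| .
$$
The summands are at least $2\sqrt{ae}$ and $2\sqrt{bd}$, and the first one is not constant.
\end{proof}

\section{Recovering a flex from its curve}\label{s_rec}

\subsection{Recovering the butterfly}
Let $G$ and~$H$ be real $n\times n$ matrices with units on the diagonal, $G$ being symmetric. Call $(G,H)$ \textit{admissible\/} if all proper principal minors of~$G$ are positive and $\bh_p\adj(G)\,\bh_p^T>0$ for all~$p$, where $\adj G$ is the adjugate matrix. This is an open condition.

\begin{propos}\label{pr_but}
A pair $(G,H)$ comes from a marked butterfly if and only if it is admissible. The butterfly lies in~$\bS^n$, $\E^n$, or~$\Lambda^n$ according as $\det G$ is positive, zero, or negative. It is unique up to isometry, up to scale in~$\E^n$, and up to passing to antipodes of vertices in~$\bS^n$.
\end{propos}

\begin{proof}
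The normals~$\bn_p$ generate the vector space~$\bm^\perp$, which is $\R^n$, $\R^{n-1}$, or~$\R^{n-1,1}$, respectively. This gives the sign of $\det G$. Conversely, by Sylvester's criterion, a matrix~$G$ with positive proper principal minors is the Gram matrix of a generating system in one of these three spaces, and this system is unique up to isometry.

If $\det G\ne0$, then $\xi_p(\bx)=(\bx,\bn_p)$, and the row $\xi=(\xi_1,\ldots,\xi_n)$ identifies~$\Pi$ with the quadric $\xi G^{-1}\xi^T=1$ or with a sheet of $\xi G^{-1}\xi^T=-1$. If $\det G=0$, then $\adj G=v^Tv$ for a row~$v$ without zero entries, and $\sum v_p\bn_p=0$. In this case the~$\xi_p$ are affine functions with gradients~$\bn_p$, and $\xi$ identifies~$\Pi$ with a hyperplane $\xi v^T=\mathrm{const}\ne0$. Such functions are unique up to translation once the constant, which is the scale, is chosen.

In all three cases a line~$\R\xi$ meets~$\Pi$ if and only if $\xi\adj(G)\,\xi^T>0$. The intersection is then one point, or two antipodal points on the sphere. The point~$\ba_p$ must lie on the $p$th coordinate axis, and $\bb_p^0$ on the line~$\R\bh_p$. This proves necessity and uniqueness. For an admissible pair, define $\ba_p$ and~$\bb_p^0$ as these intersection points. Then $\Delta$ is non-degenerate. So are the wings, since $h_{pp}=1$ gives $b_p=\xi_p(\bb_p^0)\ne0$.
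\end{proof}

\subsection{EPBQ-curves}
\begin{defin}
An irreducible curve $\Gamma\subset(\RP^1)^m$ is an \textit{EPBQ-curve\/} (even poly-biquadratic curve) if its coordinates $z_1,\ldots,z_m$ are non-constant, no two of them are proportional, and every two of them satisfy a relation with real coefficients
$$
a_{jl}z_j^2z_l^2+b_{jl}z_j^2-2z_jz_l+b_{lj}z_l^2+e_{jl}=0 .
$$
Two curves are \textit{equivalent\/} if they differ by rescaling, inverting, and permuting coordinates.
\end{defin}

For distinct coordinates $x,y$ on~$\Gamma$, write their relation in the form~\eqref{eq_xy} and divide it by~$xy$:
\begin{equation}\label{eq_PQ}
P_{xy}\,y+Q_{xy}/y=2,\qquad P_{xy}=ax+d/x,\quad Q_{xy}=bx+e/x .
\end{equation}
We use the fields $\F_x=\R(x^2)$ and $\F_{xy}=\R(x^2,y^2)$.

\begin{lem}\label{lem_field}
\textnormal{(a)} We have $\F_{xy}=\F_x(y/x)$, $[\F_{xy}:\F_x]\le2$, and $\F_x\ne\F_y$.

\textnormal{(b)} Let $\F$ be a field that contains~$\F_x$ but not~$y/x$. Then there is at most one equation $Py+Q/y=2$ with $P,Q\in x\F$, and in it $P,Q\ne0$.
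\end{lem}

\begin{proof}
An equation $Py+Q/y=2$ says that $y/x$ is a root of $xP\,T^2-2T+Q/x$. In~(b) this must be the minimal polynomial of~$y/x$ over~$\F$, normalized by its linear term, which proves~(b). The same equation gives the bound on the degree in~(a). Relation~\eqref{eq_xy} expresses $xy$, and hence~$y/x$, through $x^2$ and~$y^2$, so $\F_{xy}=\F_x(y/x)$. If $\F_x=\F_y$, then $y^2=M(x^2)$ with $M$ linear fractional, and $M(s)/s$ is a square in~$\R(s)$ because $y/x\in\F_x$. Hence the zero and the pole of~$M$ are $0$ and~$\infty$ in some order. Then $x$ and~$y$ are proportional, a contradiction.
\end{proof}

By~(a), any two coordinates can be ordered so that $\F_y\not\subset\F_x$. So by~(b) \textit{the coefficients $a_{jl},b_{jl},e_{jl}$ are determined by~$\Gamma$}.

\begin{constr}\label{constr}
Take an EPBQ-curve $\Gamma\subset(\RP^1)^m$ and an ordered decomposition $\I\colon\{1,\ldots,n\}=I_1\sqcup\dots\sqcup I_m$ into non-empty \textit{blocks}. Take non-zero reals $\blambda=(\lambda_1,\ldots,\lambda_n)$ with distinct absolute values within each block, and a collection~$\bg$ of reals $g_{pq}=g_{qp}$, one for each pair of indices in a common block. Let $\Sigma$ be the curve $t_p=\lambda_pz_j$, $p\in I_j$. For $p\in I_j$, $q\in I_l$, $p\ne q$, put
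\begin{align}
A_{pq}&=\frac{a_{jl}}{\lambda_p\lambda_q},\qquad B_{pq}=\frac{\lambda_qb_{jl}}{\lambda_p},\qquad E_{pq}=\lambda_p\lambda_qe_{jl}&&\text{if }j\ne l,\label{eq_out}\\
A_{pq}&=E_{pq}=0,\qquad B_{pq}=\frac{2(g_{pq}-\lambda_p/\lambda_q)}{1-(\lambda_p/\lambda_q)^2}&&\text{if }j=l.\label{eq_in}
\end{align}
Define $G$ and~$H$ by~\eqref{eq_gh}. If this pair is admissible, move its butterfly along~$\Sigma$.
\end{constr}

\begin{propos}\label{pr_constr}
Construction~\ref{constr} gives an irreducible essential flex. Every such flex arises in this way, from a curve~$\Gamma$ whose relations all satisfy~\eqref{eq_ineq}. Equivalent curves give the same set of flexes, up to reordering the blocks.
\end{propos}

\begin{proof}
Relations~\eqref{eq_rel} hold on~$\Sigma$, so the distances $\bb_p\bb_q$ are constant and Lemma~\ref{lem_ess} applies.

Conversely, given a flex, let the blocks be the classes of proportional variables~$t_p$. Reverse some normals~$\bn_p$ so that all ratios within each block are constant, and take one variable from each block as~$z_j$. This gives an EPBQ-curve, and \eqref{eq_out} holds because its coefficients are unique. Lemma~\ref{lem_ineq} applies since $|g_{pq}|<1$. Within a block, \eqref{eq_prop}, \eqref{eq_rel}, and~\eqref{eq_gh} give
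$$
A_{pq}=E_{pq}=0,\qquad B_{pq}\lambda_p^2+B_{qp}\lambda_q^2=2\lambda_p\lambda_q,\qquad B_{pq}+B_{qp}=2g_{pq}.
$$
If $\lambda_p=\pm\lambda_q$, then $g_{pq}=\pm1$, which is impossible. Solving the system, we get~\eqref{eq_in}.

Finally, rescaling~$z_j$ is absorbed by~$\blambda$, and inverting~$z_j$ amounts to reversing~$\bn_p$ for all $p\in I_j$.
\end{proof}

An EPBQ-curve whose relations all satisfy~\eqref{eq_ineq} will be called \textit{regular}. This property is invariant under equivalence, since the unordered pair $\{ae,bd\}$ is.

\section{Classification of regular EPBQ-curves}\label{s_curves}

For $m=1$ the only curve is~$\RP^1$, so let $m\ge2$. We first describe the curves of~\cite[Sect.~7]{Gai14}. That their coordinates are not proportional is seen from the coefficients, by~\eqref{eq_prop}. For the standard formulae on Jacobi's functions, see~\cite[Ch.~XXII]{WhWa27}. As usual, $0<k<1$ is the modulus, $k'=\sqrt{1-k^2}$, and $K$, $iK'$ are the quarter-periods.

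\subsection{Rational curves}
For reals $\mu_1,\ldots,\mu_m$ with distinct absolute values, $\Gamma^{rat}(\bmu)$ is the curve $z_j=e^u+\mu_je^{-u}$. The identity $(z_j-z_l)(\mu_jz_l-\mu_lz_j)=(\mu_j-\mu_l)^2$ gives
\begin{equation}\label{eq_rat}
a_{jl}=0,\qquad b_{jl}=\frac{2\mu_l}{\mu_j+\mu_l},\qquad e_{jl}=\frac{2(\mu_j-\mu_l)^2}{\mu_j+\mu_l}.
\end{equation}

\subsection{Elliptic curves}
Let $\sigma_1,\ldots,\sigma_m$ be reals distinct modulo~$K$, and let $0\le m'\le m$. Put $(f,\tilde f)=(\dn,\cn)$ for $\alpha=1$ and $(f,\tilde f)=(\cn,\dn)$ for $\alpha=2$. The curve $\Gamma^{ell}_{\alpha,m'}(k,\bsigma)$ is given by
$$
z_j=\iota_jf(u-\tau_j),\qquad (\iota_j,\tau_j)=\begin{cases}(1,\sigma_j)&\text{if }j\le m',\\(i,\sigma_j-iK')&\text{if }j>m'.\end{cases}
$$
These functions are real, because
\begin{equation}\label{eq_shift}
i\dn(u+iK')=\frac{\cn u}{\sn u},\qquad i\cn(u+iK')=\frac{\dn u}{k\sn u}.
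\end{equation}
The addition theorem can be written as
\begin{align*}
\dn(u-u')-\dn u\dn u'&=k^2\cn(u-u')\sn u\sn u',\\
\cn(u-u')-\cn u\cn u'&=\dn(u-u')\sn u\sn u'.
\end{align*}
Squaring, we see that $X=z_j/\iota_j$ and $Y=z_l/\iota_l$ satisfy
\begin{equation}\label{eq_add}
(f-XY)^2=\tilde f^2(1-X^2)(1-Y^2),
\end{equation}
where now $f$ and~$\tilde f$ stand for their values at $\tau_j-\tau_l$. Hence
\begin{equation}\label{eq_ell}
a_{jl}=\frac{1-\tilde f^2}{\iota_j\iota_lf},\qquad b_{jl}=\frac{\iota_l\tilde f^2}{\iota_jf},\qquad e_{jl}=\frac{\iota_j\iota_l(f^2-\tilde f^2)}f .
\end{equation}
These numbers are real, since $f,\tilde f\in\iota_j\iota_l\R$. They are finite and non-zero, since all zeros and poles of $\sn,\cn,\dn$ lie in $K\Z+iK'\Z$.

\subsection{Exotic curves}
For $\alpha=1,2,3$, put $(\eta_1,\eta_2)=(1,1)$, $(-1,1)$, $(-1,-1)$, respectively, and $\eta=\eta_1\eta_2$. The curve $\Gamma^{ex}_\alpha(k)$ has the two coordinates $z_1,z_2$ of $\Gamma^{ell}_{1,3-\alpha}(k,(0,K/2))$ and the third coordinate $z_3=z_1+\eta_1k'/z_1$. From $\sn^2(K/2)=1/(1+k')$ and~\eqref{eq_shift} we get $f^2=\eta k'$ and $\tilde f^2=\eta k'/(1+\eta k')$. So \eqref{eq_add} reads $(X^2+\eta k')(Y^2+\eta k')=2f(1+\eta k')XY$. After dividing the coordinates by $\pm\sqrt{k'}$, we obtain the form that we shall use:
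\begin{equation}\label{eq_ex}
z_3=z_1+\frac{\eta_1}{z_1},\qquad \frac c{z_3}=z_2+\frac{\eta_2}{z_2},\qquad\text{where }c=\frac{2(1+\eta k')}{\sqrt{k'}}.
\end{equation}
The map $k\mapsto c$ is a diffeomorphism onto $(4,\infty)$ if $\eta=1$ and onto $(0,\infty)$ if $\eta=-1$. Equations~\eqref{eq_ex} define an irreducible curve, because the discriminant of $(z_1^2+\eta_1)(z_2^2+\eta_2)-cz_1z_2$ with respect to~$z_2$ has four simple roots. The non-zero coefficients are
\begin{equation}\label{eq_excoef}
\begin{gathered}
b_{13}=2,\qquad e_{13}=2\eta_1,\qquad a_{23}=2/c,\qquad b_{32}=2\eta_2/c,\\
a_{12}=2/c,\qquad b_{12}=2\eta_2/c,\qquad b_{21}=2\eta_1/c,\qquad e_{12}=2\eta/c .
\end{gathered}
\end{equation}

\subsection{Classification}
\begin{theorem}\label{th_curves}
Every regular EPBQ-curve with $m\ge2$ is equivalent to one of the curves $\Gamma^{rat}(\bmu)$, $\Gamma^{ell}_{\alpha,m'}(k,\bsigma)$, $\Gamma^{ex}_\alpha(k)$.
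\end{theorem}

Call a function a \textit{binomial in~$y$} if it equals $cy+c'/y$ with non-zero constants $c,c'$. Its square then lies in~$\F_y$. The units of $\R[y,1/y]$ are monomials, so a function and its inverse cannot both be binomials in~$y$. Three coordinates $(x;y,z)$ form an \textit{exotic triple\/} if one of $x$,~$1/x$ is a binomial in~$y$ and the other is a binomial in~$z$.

\begin{lem}\label{lem_triple}
If\/ $\F_y\not\subset\F_x$ and\/ $\F_z\not\subset\F_{xy}$, then $(x;y,z)$ is an exotic triple.
\end{lem}

\begin{proof}
We have $z/x\notin\F_{xy}$, and the functions $P_{xz},Q_{xz},P_{yz},Q_{yz}$ lie in $x\F_{xy}$. By Lemma~\ref{lem_field}(b), $P_{xz}=P_{yz}\ne0$ and $Q_{xz}=Q_{yz}\ne0$. Let $R$ be either of these two functions. Then $R\in\R x+\R x^{-1}$, and also $R=cy+c'/y$. Divide the last equation by~$R/2$ and apply Lemma~\ref{lem_field}(b) with $\F=\F_x$. We get $2c/R=P_{xy}\ne0$ and $2c'/R=Q_{xy}\ne0$. Thus $R$ is a binomial in~$y$. Also $RP_{xy}$ is a non-zero constant, so $R$ is a constant multiple of~$x^{\pm1}$, with the same exponent for both choices of~$R$. Now $P_{xz}z+Q_{xz}/z=2$ shows that $x^{\mp1}$ is a binomial in~$z$.
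\end{proof}

\begin{lem}\label{lem_three}
If there is an exotic triple, then $m=3$.
\end{lem}

\begin{proof}
Let $x$ be a binomial in~$y$ and $1/x$ a binomial in~$z$. By Lemma~\ref{lem_field}(a), $\F_y=\F_{xy}$ and $\F_z=\F_{xz}$ are different quadratic extensions of~$\F_x$. Let $w$ be a fourth coordinate. By Lemma~\ref{lem_triple}, if $\F_w\not\subset\F_y$, then $1/x$ is a binomial in~$w$, and if $\F_w\not\subset\F_z$, then $x$ is a binomial in~$w$. These cannot both occur, so by symmetry we may assume $\F_w\subset\F_y$. If also $\F_w\subset\F_z$, then $\F_w\subset\F_x\subset\F_y$. Otherwise $x$ is a binomial in~$w$, and $\F_x\subset\F_w\subset\F_y$. All these inclusions are proper, so in either case the largest field has degree at least~$4$ over the smallest. This contradicts Lemma~\ref{lem_field}(a).
\end{proof}

\begin{lem}\label{lem_ode}
On a regular curve without exotic triples there is a real local parameter~$u$ such that every coordinate~$x$ satisfies an equation
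\begin{equation}\label{eq_ode}
(dx/du)^2=U_xx^4+Vx^2+W_x,
\end{equation}
where $V$ and $D=U_xW_x$ do not depend on~$x$. Moreover, $D<0$ or $V>2\sqrt D$.
\end{lem}

\begin{proof}
Any pair of coordinates can be ordered so that $\F_y\not\subset\F_x$. Hence, by Lemma~\ref{lem_triple}, all the fields~$\F_{xy}$ coincide. Put
$$
v_{xy}=P_{xy}y-1=1-Q_{xy}/y .
$$
Since $P_{xy}$ and~$Q_{xy}$ are not both zero, $\F_{xy}=\F_x(v_{xy})$. Multiplying the two expressions for~$v_{xy}$, we get $v_{xy}^2=1-P_{xy}Q_{xy}$, that is,
\begin{equation}\label{eq_Phi}
x^2v_{xy}^2=\Phi_{xy}(x^2),\qquad \Phi_{xy}(s)=-ab\,s^2+(1-ae-bd)s-de .
\end{equation}
By~\eqref{eq_ineq}, the quadratic~$\Phi_{xy}$ has two distinct roots in~$\RP^1$.

For any $y,z\ne x$, the elements $v_{xy}$ and~$v_{xz}$ are square roots that generate the same extension of~$\F_x$. Either this extension is trivial, or its involution changes the signs of both. So $v_{xz}/v_{xy}\in\F_x$, and $\Phi_{xz}/\Phi_{xy}$ is a square in~$\R(s)$. But this ratio has at most simple zeros and poles. Hence it is constant, and so is $v_{xz}/v_{xy}$.

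The derivatives of the left-hand side of~\eqref{eq_PQ} with respect to $\log|y|$ and $\log|x|$ are $2v_{xy}$ and~$2v_{yx}$. This gives Euler's equation
$$
\frac{dx}{xv_{xy}}=-\frac{dy}{yv_{yx}} .
$$
Therefore all the forms $dx/(xv_{xy})$ are constant multiples of a single form~$du$. So $dx/du=c_{xy}xv_{xy}$ with non-zero real constants $c_{xy}=-c_{yx}$. By~\eqref{eq_Phi}, we obtain~\eqref{eq_ode} with $V=c_{xy}^2(1-ae-bd)$ and $D=c_{xy}^4abde$. These expressions are symmetric in~$x$ and~$y$. The last assertion is~\eqref{eq_ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_curves}]
Suppose that there is an exotic triple, so that $m=3$. An equivalence brings the curve to the equations~\eqref{eq_ex} with some signs $\eta_1,\eta_2$ and some $c>0$. Interchanging $z_1$ with~$z_2$ and $z_3$ with~$c/z_3$, we exclude $(\eta_1,\eta_2)=(1,-1)$. If $\eta=1$, then \eqref{eq_ineq} for the pair $z_1,z_2$ says that $c>4$. So the curve is equivalent to some $\Gamma^{ex}_\alpha(k)$.

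Otherwise, apply Lemma~\ref{lem_ode}. Rescaling~$u$ multiplies all the coefficients in~\eqref{eq_ode} by one positive number. Rescaling~$x$ multiplies~$U_x$ by a positive number and divides~$W_x$ by it. Inverting~$x$ interchanges $U_x$ and~$W_x$. So we can reach one of the following normal forms.
$$
\begin{array}{c|c|c|c}
 &V&(U_x,W_x)&\text{solutions, up to sign}\\ \hline
D<0&k^2-k'^2&(-k^2,\,k'^2)&\cn(u-\sigma)\\
D>0&1+k'^2&(-1,\,-k'^2)&\dn(u-\sigma)\\
 & &\text{or }(1,\,k'^2)&\cn(u-\sigma)/\sn(u-\sigma)\\
D=0&1&(0,\,W_x)&Ce^u+C'e^{-u}
\end{array}
$$
In the first three rows the listed functions, with real~$\sigma$ and either sign, realize all real initial data with $dx/du\ne0$. Hence there are no other non-constant real solutions. In the last row we have $d^2x/du^2=x$. There we invert~$x$ if $C=0$, and then rescale it to get $x=e^u+\mu e^{-u}$.

It remains to check the conditions on~$\bsigma$ and~$\bmu$. If $\sigma_j-\sigma_l\in K\Z$, then $z_j^2$ and~$z_l^2$ are both linear fractional functions of $\sn^2(u-\sigma_j)$. If $|\mu_j|=|\mu_l|$, then $z_j^2-z_l^2$ is constant. In both cases $\F_{z_j}=\F_{z_l}$, contrary to Lemma~\ref{lem_field}(a).
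\end{proof}

\section{Classification of flexible cross-polytopes}\label{s_class}

Fix a decomposition~$\I$ and one series of curves: $\RP^1$, $\Gamma^{rat}$, $\Gamma^{ell}_{\alpha,m'}$, or~$\Gamma^{ex}_\alpha$. The corresponding \textit{family\/} consists of the flexes in~$\X^n$ given by Construction~\ref{constr} for all values of~$\blambda$, $\bg$, and the parameters of the curve. Its \textit{number of parameters\/} is the dimension of the set of its vectors of edge lengths. Put $n_j=|I_j|$, and let $N=n+\sum_j\binom{n_j}2$ be the number of entries of $(\blambda,\bg)$.

\begin{theorem}[Classification Theorem]\label{th_main}
Let $\X^n$ be $\E^n$, $\bS^n$, or~$\Lambda^n$, where $n\ge3$. The irreducible essential flexes of cross-polytopes in~$\X^n$ are exactly the members of the following families.
\begin{enumerate}
\item The simplest family, with $m=1$. It has $\frac{n(n+1)}2-1$ parameters.
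\item For each decomposition with $m\ge2$, the rational family, which has $N+m-1$ parameters, and the elliptic families with $\alpha=1,2$ and $0\le m'\le m$, which have $N+m$ parameters each.
\item For each decomposition with $m=3$, provided that $\X^n=\bS^n$ or $n_3\ge2$, the exotic families with $\alpha=1,2,3$. They have $N+1$ parameters each.
\end{enumerate}
All these families are non-empty. The exotic families with $n_3=1$ are empty in~$\E^n$ and~$\Lambda^n$.
\end{theorem}

\begin{cor}
In each of the three spaces, every partition of~$n$ occurs as the list of block sizes of a flex. Exotic flexes exist in~$\E^n$ and in~$\Lambda^n$ if and only if $n\ge4$.
\end{cor}

The next two lemmas are proved in Section~\ref{s_exist}.

\begin{lem}\label{lem_exist}
For the simplest, rational, and elliptic families, and for the exotic families with $n_3\ge2$, there is an admissible value of the parameters at which $\det G$ vanishes and has non-zero gradient.
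\end{lem}

\begin{lem}\label{lem_sphere}
For an exotic family with $n_3=1$, admissible values of the parameters exist, and all of them have $\det G>0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Admissibility is an open condition. So near the point given by Lemma~\ref{lem_exist} there are admissible points with each of the three signs of $\det G$. Together with Propositions~\ref{pr_but} and~\ref{pr_constr}, Theorem~\ref{th_curves}, and Lemma~\ref{lem_sphere}, this proves everything except the numbers of parameters.

A shift of~$u$, or a rescaling of~$z_1$ if $m=1$, combined with a common rescaling of~$\blambda$, allows us to normalize the parameters without changing $\Sigma$, $G$, and~$H$. We require $\lambda_1=1$ for the simplest family, $\max|\mu_j|=1$ for the rational families, and $\sigma_1=0$ for the elliptic ones. The normalized parameter spaces have the dimensions stated in the theorem. For $\bS^n$ and~$\Lambda^n$, the admissible values form non-empty open subsets of them. For~$\E^n$, they are cut out by the equation $\det G=0$, which lowers the dimension by exactly one. Indeed, $\det G$ is a quotient of analytic functions on the connected space of all parameter values, and Lemma~\ref{lem_exist} shows that it is not identically zero and that its admissible zeros include a smooth hypersurface. The scale restores the lost dimension.

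Locally, the edge lengths are analytic functions of the parameters and the scale. By the rank theorem, it is now enough to show that given edge lengths correspond to at most countably many normalized parameter values. Up to finitely many markings, the lengths determine all $A_{pq},B_{pq},E_{pq}$, and hence~$\bg$. If $m=1$, then \eqref{eq_rel} leaves at most two values for each~$\lambda_p/\lambda_1$. If $m\ge2$, then \eqref{eq_out} determines the products $a_{jl}e_{jl}$ and~$b_{jl}b_{lj}$, and these determine the curve up to countably many choices:
\begin{itemize}
\item In the rational case, $b_{jl}b_{lj}=4\mu_j\mu_l/(\mu_j+\mu_l)^2$ leaves at most two values for $\mu_j:\mu_l$.
\item In the elliptic case, \eqref{eq_ell} gives $\tilde f^2a_{jl}e_{jl}=(1-\tilde f^2)(\tilde f^2-b_{jl}b_{lj})$ and $f^2=\tilde f^4/(b_{jl}b_{lj})$. This leaves at most two possibilities for the values of $\dn^2$ and~$\cn^2$ at $\tau_j-\tau_l$. They give $k^2=(1-\dn^2)/(1-\cn^2)$, and then countably many values of $\sigma_j-\sigma_l$.
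\item In the exotic case, $a_{12}e_{12}=4\eta/c^2$.
\end{itemize}
Once the curve is known, \eqref{eq_out} and~\eqref{eq_prop} determine $\lambda_p\lambda_q$ and~$\lambda_p/\lambda_q$ for $p,q$ in different blocks. Hence they determine every~$\lambda_p^2$.
\end{proof}

\section{Existence of the families}\label{s_exist}

\subsection{Degeneration to a tree}
Let $T$ be a tree on $\{1,\ldots,n\}$ whose vertices are divided into \textit{sources\/} and \textit{sinks\/} so that every edge joins a source~$p$ to a sink~$q$. We write $p\to q$ for such an edge.

\begin{lem}\label{lem_tree}
Suppose that a curve of a given series and the vector~$\blambda$ can be chosen as functions of $\delta>0$ so that, as $\delta\to0$,
\begin{enumerate}
\item for $p\ne q$ in one block, $\lambda_p/\lambda_q$ tends to~$0$ or~$\infty$, and it tends to~$0$ if $p\to q$;
\item for $p,q$ in different blocks, $A_{pq}$ and~$E_{pq}$ tend to~$0$, and $B_{pq}$ has a finite limit, which is non-zero if and only if $p\to q$.
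\end{enumerate}
Then the conclusion of Lemma~\ref{lem_exist} holds for the corresponding family.
\end{lem}

\begin{proof}
Multiply~$\lambda_q$ by a new parameter $\rho>0$ for every sink~$q$. Within the blocks, put $g_{pq}=\rho$ on the edges of~$T$ and $g_{pq}=0$ on the other pairs. By~\eqref{eq_out} and~\eqref{eq_in}, all the coefficients now tend to~$0$, except that $B_{pq}$ tends to a non-zero multiple of~$\rho$ when $p\to q$. By~\eqref{eq_gh}, the limit of~$G$ is $I-\rho M$, where $M$ is a symmetric matrix whose non-zero entries correspond exactly to the edges of~$T$. The limit of~$\bh_p$ is the $p$th row of~$I$ if $p$ is a source, and the $p$th row of $2G-I$ if $p$ is a sink.

Since $T$ is a tree, conjugation by a diagonal matrix of signs makes~$M$ non-negative, and $M$ is irreducible. By the Perron--Frobenius theorem, its largest eigenvalue~$1/\rho_0$ is positive and simple, and the corresponding row eigenvector~$v$ has no zero entries. So at $\rho=\rho_0$ the limit matrix~$G$ is positive semidefinite with kernel~$\R v$. Its proper principal submatrices are therefore positive definite, and $\adj G$ is a positive multiple of~$v^Tv$. Moreover, $\bh_pv^T=\pm v_p\ne0$. Thus the limit pair is admissible at~$\rho_0$, and $\det(I-\rho M)$ has a simple zero there.

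The convergence is uniform near~$\rho_0$, and the entries of~$G$ are Laurent polynomials in~$\rho$ with convergent coefficients. Hence both admissibility and the simple zero persist for small~$\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_exist}}
Number the elements~$p$ of each block~$I_j$ by $\nu(p)=0,1,\ldots,n_j-1$, and call the element with $\nu(p)=0$ the \textit{centre\/} of the block. In all the trees below, each centre is joined to the other elements of its block.

\smallskip
\textit{The simplest and rational families.} Join also the centres of consecutive blocks. The centres of the odd-numbered blocks are sources, and those of the even-numbered blocks are sinks. For arbitrary signs~$\varepsilon_j$, put
$$
\mu_j=\varepsilon_j\delta^{nj},\qquad \lambda_p=\delta^{\,n(m-\lfloor j/2\rfloor)+(-1)^j\nu(p)}\quad(p\in I_j).
$$
Condition~(1) holds, and for $m=1$ there is nothing more to check. Let $p\in I_j$ and $q\in I_l$ with $j<l$. By~\eqref{eq_rat}, $A_{pq}=0$, $E_{pq}\to0$, and
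$$
B_{qp}\sim2\delta^{\,n(\lfloor l/2\rfloor-\lfloor j/2\rfloor)+\kappa},\qquad
B_{pq}\sim\pm2\delta^{\,n(\lceil l/2\rceil-\lceil j/2\rceil)-\kappa},
$$
where $\kappa=(-1)^j\nu(p)-(-1)^l\nu(q)$ and $|\kappa|<n$. The first exponent is positive unless $j$ is even and $l=j+1$. The second is positive unless $j$ is odd and $l=j+1$. In these two cases the exponent equals $\nu(p)+\nu(q)$. This is condition~(2).

\smallskip
\textit{The elliptic families.} Take $\varepsilon_j=1$ for $j\le m'$ and $\varepsilon_j=-1$ for $j>m'$, and define~$\sigma_j$ by $\mu_j=\varepsilon_je^{2\sigma_j}$. As $k\to1$, we have $K\to\infty$, $\sn\to\tanh$, and $\cn,\dn\to1/\cosh$. So the functions $2e^{\sigma_j}/z_j$ tend to $e^u+\mu_je^{-u}$. By~\eqref{eq_shift} and~\eqref{eq_ell}, the coefficients of their relations have limits, and by uniqueness these limits are~\eqref{eq_rat}. Hence conditions~(1) and~(2) remain valid for these coordinates if $k=k(\delta)$ is close enough to~$1$. Returning to the coordinates~$z_j$ rescales~$\blambda$ and reverses all the normals~$\bn_p$, which preserves~$G$ and admissibility.

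\smallskip
\textit{The exotic families with $n_3\ge2$.} Let the centre of~$I_1$ be a source, and let the centres of $I_2$ and~$I_3$ be sinks. Add an edge from the centre of~$I_1$ to the centre of~$I_3$, and an edge from the last element of~$I_3$ to the centre of~$I_2$. This last element is a source because $n_3\ge2$. For $p\in I_1$, $q\in I_2$, $r\in I_3$, put
$$
\lambda_p=\delta^{\,n-\nu(p)},\qquad\lambda_q=\delta^{-n+\nu(q)},\qquad\lambda_r=\delta^{\,n+\nu(r)},\qquad c=\delta^{-(2n+n_3-1)} .
$$
Condition~(1) holds. By~\eqref{eq_excoef},
$$
B_{pr}=2\delta^{\,\nu(p)+\nu(r)},\qquad B_{rq}=\pm2\delta^{\,\nu(q)+n_3-1-\nu(r)},\qquad B_{pq}=\pm2\delta^{\,\nu(p)+\nu(q)+n_3-1}.
$$
Every other non-zero coefficient between different blocks is, up to sign, one of these multiplied by $\lambda_p^2$, $\lambda_q^{-2}$, or $\lambda_p^2\lambda_q^{-2}$. So it tends to~$0$, and condition~(2) holds.\qed

\subsection{Proof of Lemma~\ref{lem_sphere}}
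For $p\in I_1$, $q\in I_2$, $r\in I_3$, formulae~\eqref{eq_excoef} give
\begin{equation}\label{eq_product}
g_{pr}=\lambda_r\Bigl(\frac1{\lambda_p}-\eta_1\lambda_p\Bigr),\qquad
g_{qr}=\frac1{c\lambda_r}\Bigl(\eta_2\lambda_q-\frac1{\lambda_q}\Bigr),\qquad g_{pq}=g_{pr}g_{qr}.
\end{equation}
Let $I_3=\{r\}$. Take $\bg=0$, $\lambda_r=\delta$, $c=\delta^{-2}$, and fix the other entries of~$\blambda$. Then $G$ tends to~$I$ as $\delta\to0$, so the pair is admissible for small~$\delta$. For arbitrary parameters, \eqref{eq_product} shows that the Schur complement of the entry $g_{rr}=1$ is block diagonal. Hence $\det G$ is the product of the principal minors on $I_1\cup\{r\}$ and $I_2\cup\{r\}$. For an admissible pair, both are positive.\qed

\smallskip
In~\cite[Sect.~9.4]{Gai14} this argument is applied to the whole block~$I_3$, and that is the source of the error. For example, if $\bg=0$, the Schur complement of this block has the entries $(1-n_3)g_{pq}$ for $p\in I_1$, $q\in I_2$. In general they vanish only for $n_3=1$.

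\subsection{An exotic flexible cross-polytope in~$\E^4$}\label{ss_example}
The following example is a Euclidean relative of the spherical construction in~\cite{Gai25}. For $\frac74<s<\frac{16}7$, put $\omega=\sqrt{(4-s)/(s-1)}$ and
\begin{align*}
\ba_1,\bb_1&=\Bigl(0,\ -\tfrac{\omega}{\sqrt s},\ \sqrt{C_1-\tfrac3{s-1}},\ 0\Bigr),&
\ba_3,\bb_3&=\Bigl(\pm\sqrt s,\ \tfrac{(s-1)\omega}{\sqrt s},\ 0,\ 0\Bigr),\\
\ba_2,\bb_2&=\Bigl(0,\ \tfrac4{\omega\sqrt s},\ 0,\ \sqrt{C_2-\tfrac{12}{4-s}}\Bigr),&
\ba_4,\bb_4&=\Bigl(\pm\tfrac2{\sqrt s},\ 0,\ 0,\ 0\Bigr).
\end{align*}
Here $C_1=4$ for~$\ba_1$ and $C_1=5$ for~$\bb_1$, while $C_2=7$ for~$\ba_2$ and $C_2=8$ for~$\bb_2$. The squared edge lengths depend on the pair of indices as follows:
$$
\begin{array}{c|c|c|c|c|c}
12&13&14&23&24&34\\ \hline
C_1+C_2&C_1+3&C_1&C_2-3&C_2&1\text{ or }9
\end{array}
$$
They do not depend on~$s$. The facets are non-degenerate, and the squared diagonals satisfy
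$$
d_1+\frac1{d_1}=18-\frac{12}{s-1},\qquad d_2+\frac1{d_2}=30-\frac{48}{4-s},\qquad d_3=4s,\qquad d_4=\frac{16}s .
$$
None of them is constant, so the flex is essential by Lemma~\ref{lem_ess}.

Recall that $\R(t_p^2)=\R(d_p)$. The fields $\R(d_1)$ and~$\R(d_2)$ are quadratic extensions of $\R(d_3)=\R(s)$. They are different, since the first is ramified over $s=\frac74,\frac85$ and the second over $s=\frac{16}7,\frac52$. This cannot happen in a non-exotic family. In the simplest family all the fields coincide. In an elliptic family all~$z_j^2$ have order two for the periods $2K$, $2iK'$, so no field properly contains another. In a rational family all~$z_j^2$, with at most one exception, have degree two in~$e^{2u}$, so at most one field properly contains another. Thus the example belongs to none of the Euclidean families listed in~\cite[Theorem~8.1]{Gai14}.

\section{Conclusion}\label{s_concl}

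For $n=3$ every exotic decomposition has $n_3=1$, and $N+1=4$. So the corrections do not affect octahedra, and in particular they do not affect the results of~\cite{Gai25}.

The proof of Theorem~\ref{th_curves} uses the elliptic curves with $\alpha=2$ only for $m'=m$. The other values of~$m'$ give equivalent curves, because $\dn u/\sn u=k'/\cn(u-K)$. We have kept them in Theorem~\ref{th_main} so that it can be compared directly with the original statement.

\end{document}
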